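\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\hv}{\hat v}
\newcommand{\he}{\hat e}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[A monotone flux for strong shock layers]
{A monotone flux for strong ideal-gas shock layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B35, 76N06; Secondary 35L67, 35Q30}
\keywords{Compressible Navier--Stokes equations, viscous shock, spectral
stability, Evans function, symmetrizer, strong-shock limit}

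\begin{document}
\begin{abstract}
We give a short proof of Humpherys' theorem on the spectral stability of
strong shock layers in a viscous, heat-conducting ideal gas, on its full
range of parameters. We exhibit one Hermitian form that increases along
every solution of the limiting eigenvalue equations. Its sign separates the
incoming from the outgoing solutions at all frequencies in the closed right
half-plane. The argument needs a single thermal weight and no separate
analysis of zero frequency or of the imaginary axis.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

\subsection{Viscous shock layers}
Viscosity and heat conduction give a gas-dynamical shock an internal
structure, a traveling wave that joins the two states of the inviscid jump.
Becker \cite{Becker} computed this wave for one ratio of the transport
coefficients, and Gilbarg \cite{Gilbarg} constructed it for all ratios and
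all finite amplitudes. Whether it persists under perturbation is a harder
question. The work of Zumbrun and Howard \cite{ZH} and of Mascia and Zumbrun
\cite{MZ} reduces that question to a spectral one, namely whether the Evans
function of the wave is free of zeros in the closed right half-plane. For
weak shocks, stability can be shown by energy estimates \cite{MN,KM,HuZ}.

\subsection{The strong-shock limit}
At the other extreme, Humpherys, Lyng, and Zumbrun \cite{HLZ} proved that the
rescaled Evans function converges as the Mach number tends to infinity, and
they found numerically that the limit has no unstable zero. The isentropic
analogue had been treated in \cite{HLaZ}, where the limiting problem yields
to an energy estimate. For the full equations, the first proof is due to
Humpherys \cite{H}. It covers an explicit region of parameters that includes
the common gases.

The proof in \cite{H} rests on a change of the thermal unknown and a weighted
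energy balance. It splits the parameter region in two, with a different
weight and a different coercivity argument on each part. Both parts draw on a
phase-plane study of the slope of the profile. Nonzero imaginary frequencies
require an analysis of the downstream spatial exponents. Zero frequency
requires a proof of its own, through the variational equation of the profile
and the expansion of the slow modes.

\subsection{Contribution of this paper}
We prove the same theorem with much less. Three observations account for the
saving.

First, we work with the flux of the energy balance instead of its integral.
The flux is a Hermitian form $H$ in the unknowns, it does not contain the
spectral parameter $\lambda$, and it increases along solutions. When
$\Rea\lambda>0$, it follows that $H\ge0$ on incoming solutions and $H\le0$ on
outgoing ones. These inequalities survive the limit $\Rea\lambda\downarrow0$,
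even though the outgoing solutions may cease to decay. So the whole imaginary
axis, including the origin, is handled by continuity.

Second, we take the thermal \emph{multiplier} as the unknown in the
dissipation. The dissipation is then affine in the logarithmic derivative of
the weight. Up to a positive term it is a convex combination of two forms,
each an explicit sum of three squares, and one weight serves for all
parameters.

Third, apart from monotonicity and an elementary upstream bound, all we need
from the profile is a pair of linear inequalities. Both come from one
differential identity.

Several ingredients are taken from \cite{H}: the quotient $\phi=u/a$, the
thermal variable $h$, the multipliers, and the weight \eqref{eq:weight},
which is the variable weight of that paper. Our two forms reduce to its two
endpoint matrices. We derive everything we use about these objects, and no
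result of \cite{H} is assumed. Passing a sign condition on a stable subspace
to the boundary of the frequency domain is an idea from the theory of Kreiss
symmetrizers; see \cite{Kreiss,MeZ}.

\subsection{Equations and normalization}
We use the Lagrangian scaling of \cite[Section 2]{HLZ}, in which the shock is
at rest and the viscosity is one:
\begin{equation}\label{eq:pde}
\begin{gathered}
 v_t+v_x=u_x,\qquad
 u_t+u_x+\Bigl(\frac{\Gamma e}v\Bigr)_x=\Bigl(\frac{u_x}v\Bigr)_x,\\
 E_t+E_x+\Bigl(\frac{\Gamma eu}v\Bigr)_x
 =\Bigl(\frac{uu_x+\nu e_x}v\Bigr)_x .
\end{gathered}
\end{equation}
The unknowns are the specific volume $v$, the velocity $u$, and the internal
energy $e$, with $E=e+u^2/2$. The adiabatic index is $\Gamma+1$, and $\nu>0$
measures heat conduction relative to viscosity. Upstream, $v=1$ and $u=0$.
Shocks are indexed by the downstream volume $v_+\in(v_*,1)$, where
$v_*=\Gamma/(\Gamma+2)$. The strong-shock limit is $v_+=v_*$, and there the
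upstream internal energy is zero. We write $D(\lambda;\Gamma,\nu,v_+)$ for
the integrated Evans function of \cite{HLZ}, and $D_*(\lambda;\Gamma,\nu)$
for its value at $v_+=v_*$. Section~\ref{sec:spectral} recalls the
definition.

\subsection{Main results}
Throughout the paper $\tau=\nu-1$. Put
\begin{equation}\label{eq:Pi}
\begin{gathered}
 N=32\nu-9\tau^2,\qquad S(\rho)=3\rho^2+4\rho-\nu(\nu-2),\qquad
 T(\rho)=(11\nu-9)\rho-9\nu\tau,\\
 \Pi_\nu(\rho)=9NS(\rho)-T(\rho)^2 .
\end{gathered}
\end{equation}
Let $\mathcal R$ consist of the pairs with $0<\Gamma<2$ and $2/3<\nu<5$ for
which either $\nu\le9/5$, or $\Pi_\nu$ has a zero $\rho_E\in(0,\tau)$ such
that
\begin{equation}\label{eq:region}
 \Gamma\,(2\nu+\tau\rho_E-\rho_E^2)\ge2\nu\rho_E .
\end{equation}
When $\nu\le9/5$ we set $\rho_E=0$. This is the region of
\cite[Theorem 1.1]{H}, where \eqref{eq:region} is written as
$\Gamma\ge\Gamma_E(\nu)$. It is shown there that the zero exists and is
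unique for $9/5<\nu<5$, but our proof needs neither fact.

\begin{theorem}[Stability of the limiting layer]\label{thm:main}
If $(\Gamma,\nu)\in\mathcal R$ and $\Rea\lambda\ge0$, then
$D_*(\lambda;\Gamma,\nu)\ne0$.
\end{theorem}

\begin{corollary}[Strong finite shocks]\label{cor:finite}
Given a compact set $\mathcal K\subset\mathcal R$, there is
$\delta_{\mathcal K}>0$ such that $D(\,\cdot\,;\Gamma,\nu,v_+)$ has no zero
in $\Rea\lambda\ge0$ whenever $(\Gamma,\nu)\in\mathcal K$ and
$0<v_+-v_*(\Gamma)<\delta_{\mathcal K}$.
\end{corollary}

The only outside inputs to the theorem are the existence of the limiting
profile and the construction of $D_*$, both from \cite{HLZ}.

\subsection{Organization of the paper}
Sections~\ref{sec:profile} and~\ref{sec:spectral} concern the profile and the
eigenvalue problem. The flux is introduced in Section~\ref{sec:energy} and
shown to be monotone in Section~\ref{sec:coercivity}.
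Section~\ref{sec:exclusion} proves the theorem, and Section~\ref{sec:finite}
deduces the corollary.

\section{The limiting profile}\label{sec:profile}
Write $a=1-\hv$ and $a_*=1-v_*$. The limiting profile has velocity $-a$ and
solves
\begin{equation}\label{eq:profile}
 \hv'=\Gamma\he-a\hv,\qquad \nu\he'=\hv\,(\he-a^2/2),\qquad \hv>0 .
\end{equation}
It runs from $(\hv,\he)=(1,0)$ at $-\infty$ to $(v_*,a_*^2/2)$ at $+\infty$,
and it converges exponentially at both ends \cite[Lemma 2.3]{HLZ}.
Differentiating \eqref{eq:profile} gives
\begin{equation}\label{eq:variational}
 \hv''=(\hv-a)\hv'+\Gamma\he',\qquad
 \nu\he''=(a\hv+\he-a^2/2)\hv'+\hv\he' .
\end{equation}
The following fact is part of Gilbarg's construction; see \cite{Gilbarg} and
\cite[Section 2.5]{HLZ}. We include the short proof.

\begin{lemma}[Monotonicity]\label{lem:monotone}
On all of $\R$ one has $a>0$, $\hv'<0$, and $\he'>0$.
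\end{lemma}
\begin{proof}
The Jacobian of \eqref{eq:profile} at the downstream state has positive
off-diagonal entries and determinant $-v_*/\nu$. That state is thus a saddle
whose stable eigenvector has entries of opposite signs, and so $\hv'\he'<0$
for large $x$. Suppose $a\hv'\he'$ has a zero, and let $x_0$ be the largest.
If $a(x_0)=0$, then $\hv'<0<\he'$ to the right of $x_0$, that is,
$a^2/2<\he<a\hv/\Gamma$. The orbit would then be at the rest point $(1,0)$ at
$x_0$, which is impossible. Hence $a(x_0)>0$, and exactly one of $\hv'$ and
$\he'$ vanishes at $x_0$. By \eqref{eq:variational}, $(\hv'\he')'(x_0)$ equals
$\Gamma(\he')^2$ or $a\hv(\hv')^2/\nu$. Both are positive, although
$\hv'\he'<0$ to the right of $x_0$. So there is no zero, and the endstates
fix the signs.
\end{proof}

We describe the profile by the three positive functions
\begin{equation}\label{eq:bcd}
 b=\frac{\Gamma a}2,\qquad c=\frac{\Gamma(\he-a^2/2)}a,\qquad d=\frac{a'}a .
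\end{equation}
(Our $c$ is $\Gamma$ times the function so named in \cite{H}.) By
\eqref{eq:profile},
\begin{equation}\label{eq:rules}
 \hv=b+c+d,\qquad \hv'=-ad,\qquad b'=bd,\qquad
 c'=c\Bigl(\frac{\hv}\nu-d\Bigr)-2bd,\qquad \nu\Gamma\he'=\hv ac .
\end{equation}
In particular $b,c,d<1$. Both $c$ and $d$ tend to zero at $+\infty$.

\begin{lemma}[Linear barriers]\label{lem:barrier}
If $(\Gamma,\nu)\in\mathcal R$, then $\rho_E\,d\le c\le4d$ on $\R$.
\end{lemma}
\begin{proof}
For a constant $\rho>0$ let $B=c-\rho d=(1+\rho)c-\rho(c+d)$, so that
$B(+\infty)=0$. From \eqref{eq:rules} we have
$\nu c'=c(c-\tau d)+b(c-2\nu d)$ and $(c+d)'=-(a+b)d$. Therefore
\[
 \nu B'=(1+\rho)\bigl[c(c-\tau d)+bB\bigr]
 +\frac{ad}2\bigl[2\nu\rho-\Gamma(2\nu+\tau\rho-\rho^2)\bigr].
\]
Take $\rho=4$, which exceeds both $\tau$ and $\Gamma$. The last bracket is at
least $2\nu(4-\Gamma)>0$, and $B>0$ implies $c>\tau d$. So $B'>0$ wherever
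$B>0$. Since $B(+\infty)=0$, this forces $B\le0$.

The lower bound is clear if $\rho_E=0$. Otherwise take $\rho=\rho_E<\tau$.
The last bracket is nonpositive by \eqref{eq:region}, and $B<0$ implies
$c<\tau d$. So $B'<0$ wherever $B<0$, which forces $B\ge0$.
\end{proof}

\section{The integrated spectral problem}\label{sec:spectral}
\subsection{The eigenvalue equations}
In what follows $v$ and $u$ are the integrated perturbations of volume and
velocity, and $\eps$ is the integrated perturbation of total energy plus
$au$. At $v_+=v_*$, the eigenvalue equations \cite[(3.3)]{HLZ} are
\begin{equation}\label{eq:ev}
\begin{aligned}
 \lambda v+v'&=u',\\
 \hv(\lambda u+u')+\Gamma(\eps'+\hv'u)-av'&=u'',\\
 \hv(\lambda\eps+\eps'+\hv'u+au')+(\he-a^2/2)v'&=\nu(\eps'+\hv'u)' .
\end{aligned}
\end{equation}
They form a first-order system $W'=A(x,\lambda)W$ for $W=(v,u,\eps,u',\eps')$,
with limiting matrices $A_\pm(\lambda)$ at $\pm\infty$.

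\subsection{The Evans function}
We recall the construction in \cite[Lemmas 3.3, 3.5, 3.6 and Proposition
3.8]{HLZ}. The coordinates used there differ from $W$ by a matrix of
determinant $\pm1$. For $\Rea\lambda\ge0$ there are solutions $W_1^-,W_2^-$
and $W_3^+,W_4^+,W_5^+$ with the following properties.
\begin{enumerate}
\item[(E1)] Each of the two families is linearly independent, and
$W_j^\pm(x,\lambda)$ is continuous in $\lambda$ on $\Rea\lambda\ge0$ for each
$x$.
\item[(E2)] For $\Rea\lambda>0$ one has
$W_j^\pm=P_\pm(x,\lambda)e^{A_\pm x}V_j^\pm$, with $P_\pm$ bounded on
$\pm x\ge0$. The $V_j^-$ span the unstable subspace of $A_-$, and the $V_j^+$
span the stable subspace of $A_+$.
\end{enumerate}
Combinations of the $W_j^-$ are called \emph{incoming}, and combinations of
the $W_j^+$ \emph{outgoing}. By definition, $D_*$ is the determinant of these
five solutions at $x=0$. Thus $D_*(\lambda)=0$ exactly when some nonzero
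solution is both incoming and outgoing.

At $-\infty$ the system \eqref{eq:ev} is triangular, and the eigenvalues of
$A_-$ are
\[
 -\lambda,\qquad \frac{1\pm\sqrt{1+4\lambda}}2,\qquad
 \frac{1\pm\sqrt{1+4\nu\lambda}}{2\nu}.
\]
If $\Rea\lambda>0$, both square roots have real part greater than one. By
(E2), incoming solutions then satisfy
\begin{equation}\label{eq:decay}
 W=O(e^{\mu x})\quad\text{as }x\to-\infty,\qquad \mu=\min\{1,1/\nu\}.
\end{equation}

\section{The flux identity}\label{sec:energy}
\subsection{Removing the translation mode}
Put $\theta=\Gamma(\eps'+\hv'u)$. Substituting $v'=u'-\lambda v$ in the last
two equations of \eqref{eq:ev} gives
\begin{align*}
 u''&=(\hv-a)u'+\theta+\lambda(\hv u+av),\\
 \nu\theta'&=(2b\hv+ac)u'+\hv\theta+\lambda(\Gamma\hv\eps-acv).
\end{align*}
By \eqref{eq:variational}, the pair $(\hv',\Gamma\he')$ solves this system
for $(u',\theta)$ when the $\lambda$ terms are dropped. We add a variable
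multiple of that pair, setting
\[
 \phi=\frac ua,\qquad f=u'+\phi\hv'=a\phi',\qquad g=\theta+\phi\,\Gamma\he' .
\]
The only new terms in the equations are $\phi'\hv'=-df$ and
$\nu\phi'\Gamma\he'=\hv cf$. Since $a+\hv=1$, we obtain
\begin{equation}\label{eq:fg}
\begin{aligned}
 f'&=(b+c-a)f+g+\lambda(\hv u+av),\\
 \nu g'&=(2b\hv+c)f+\hv g+\lambda(\Gamma\hv\eps-acv).
\end{aligned}
\end{equation}
Next let $h=\Gamma\eps+cu=\Gamma\eps+ac\phi$ and $k=\nu g+cf$. Because
$(ac)'=\Gamma\he'+\Gamma a\hv'$, we have $h'=g+cf$, and hence
$k=\nu h'-\tau cf$. Adding $c$ times the first equation of \eqref{eq:fg} to
the second cancels $v$. The eigenvalue problem therefore becomes
\begin{equation}\label{eq:system}
\begin{aligned}
 (v-u)'&=-\lambda v,\\
 (f-h)'&=(b-a)f+\lambda(\hv u+av),\\
 k'&=(\hv+c)h'+nf+\lambda\hv h,
\end{aligned}
\end{equation}
where
\begin{equation}\label{eq:n}
 n=c'+b(2\hv+c)=c\Bigl(\frac{\hv}\nu-d\Bigr)+3bc+2b^2 .
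\end{equation}
Note that $f=u'-du$, $g=\theta+\hv cu/\nu$, $h$, and $k$ are linear in $W$,
with bounded coefficients that do not involve $\lambda$.

\subsection{The flux}
Define the weight and the thermal multiplier by
\begin{equation}\label{eq:weight}
 m=3b+2c,\qquad \omega=\frac29m^2,\qquad \Omega=a\omega,\qquad
 \delta=\frac{\Omega'}\Omega,\qquad \psi=\frac h\Omega .
\end{equation}
The flux is
\begin{equation}\label{eq:H}
 H=\Rea\bigl((f-h)\bar\phi\bigr)+\frac{2-\Gamma}4|u|^2-\frac12|v-u|^2
 +\Rea(k\bar\psi)-\frac12\hv\,\Omega|\psi|^2 .
\end{equation}
It is a Hermitian form in $W$ that depends on $x$ but not on $\lambda$. Since
$a$ and $\omega$ are bounded,
\begin{equation}\label{eq:Hbound}
 |H|\le C|W|^2/\Omega\qquad\text{on }\R .
\end{equation}

\begin{proposition}[Derivative of the flux]\label{prop:identity}
Every solution of \eqref{eq:ev} satisfies
\begin{equation}\label{eq:identity}
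 H'=(\Rea\lambda)\Bigl(|v|^2+\frac{\hv}a|u|^2+\hv\,\Omega|\psi|^2\Bigr)
 +\Bigl(1-\frac\Gamma2\Bigr)d|u|^2+aQ,
\end{equation}
where
\begin{equation}\label{eq:Q}
\begin{aligned}
 Q={}&|\phi'|^2+\Rea\Bigl(\bar\phi'\bigl((n-\omega)\psi-\tau c\psi'\bigr)\Bigr)\\
 &+\omega\Bigl[\nu|\psi'|^2+(\nu\delta+c)\Rea(\psi'\bar\psi)
 +\frac{(\hv+2c)\delta+ad}2|\psi|^2\Bigr].
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:system} and $u'=f+du$, the five terms of \eqref{eq:H} have the
respective derivatives
\begin{gather*}
 a|\phi'|^2-\Omega\Rea(\psi\bar\phi')+(b-a)\Rea(f\bar\phi)
 +\Rea\Bigl(\lambda\frac{\hv}a|u|^2+\lambda v\bar u\Bigr),\\
 (a-b)\Rea(f\bar\phi)+\Bigl(1-\frac\Gamma2\Bigr)d|u|^2,\\
 \Rea\bigl(\lambda|v|^2-\lambda v\bar u\bigr),\\
 \Rea\bigl((\nu h'-\tau cf)\bar\psi'\bigr)
 +\Rea\bigl(((\hv+c)h'+nf)\bar\psi\bigr)+(\Rea\lambda)\hv\,\Omega|\psi|^2,\\
 \frac12(ad-\hv\delta)\Omega|\psi|^2-\hv\,\Omega\Rea(\psi'\bar\psi).
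\end{gather*}
Add them, and insert $f=a\phi'$ and $h'=\Omega(\psi'+\delta\psi)$.
\end{proof}

\section{Coercivity}\label{sec:coercivity}
In this section $(\Gamma,\nu)\in\mathcal R$. Lemma~\ref{lem:barrier} confines
the ratio $c/d$ to $[\rho_E,4]$, so we first check the sign of $\Pi_\nu$
there.

\begin{lemma}[Sign of the polynomial]\label{lem:Pi}
One has $N\ge16$, and $\Pi_\nu\ge0$ on $[\rho_E,4]$.
\end{lemma}
\begin{proof}
The function $N$ is concave in $\nu$, with values $61/3$ at $\nu=2/3$ and
$16$ at $\nu=5$. From \eqref{eq:Pi},
\begin{gather*}
 \Pi_\nu(0)=18\nu(9-5\nu)(5\nu-1),\qquad
 \Pi_\nu'(0)=36N+18\nu\tau(11\nu-9),\\
 \Pi_\nu(4)=9N(64+2\nu-\nu^2)-(9\nu^2-53\nu+36)^2 .
\end{gather*}
The first formula gives $\Pi_\nu(\rho_E)\ge0$ when $\nu\le9/5$, and otherwise
$\Pi_\nu(\rho_E)=0$ by definition. The product $\nu\tau(11\nu-9)$ is negative
only for $9/11<\nu<1$, where it exceeds $-1$. Hence $\Pi_\nu'(0)>0$. On
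$2/3\le\nu\le5$ we have $64+2\nu-\nu^2\ge49$ and $|9\nu^2-53\nu+36|\le43$, so
$\Pi_\nu(4)\ge84^2-43^2>0$. If the quadratic $\Pi_\nu$ is convex, it increases
on $[0,4]$. If it is concave, its minimum over $[\rho_E,4]$ lies at an
endpoint. The claim follows either way.
\end{proof}

\begin{proposition}[Positivity of the dissipation]\label{prop:positive}
At every point, $Q\ge\frac12ad\,\omega|\psi|^2$.
\end{proposition}
\begin{proof}
Let $y=2c/m\in(0,1)$. Then $1-y=3b/m$ and $yb=\frac23(1-y)c$. By
\eqref{eq:rules}, $m'=2c(\hv/\nu-d)-bd$. Together with \eqref{eq:n} this
gives
\[
 \delta=y\Bigl(\frac{2\hv}\nu-d\Bigr)+(1-y)\frac d3,\qquad
 n-\omega=c\Bigl(\frac{\hv}\nu-d+\frac b3-\frac{8c}9\Bigr).
\]
Insert $\hv=b+c+d$ and replace $yb$ by $\frac23(1-y)c$. The result is
\[
 \delta=y\delta_0+(1-y)\delta_1,\qquad
 \frac{3(n-\omega)}m=y\ell_0+(1-y)\ell_1,
\]
where
\[
 \delta_0=\frac{2(c+d)}\nu-d,\qquad \delta_1=\frac d3+\frac{4c}{3\nu},\qquad
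 \ell_0=\frac32\Bigl(\frac{c+d}\nu-d-\frac{8c}9\Bigr),\qquad
 \ell_1=\frac{(\nu+3)c}{3\nu}.
\]
Put $F=\phi'$, $X=m\psi'/3$, and $Z=m\psi/3$. Then $c\psi'=\frac32yX$,
$\omega|\psi'|^2=2|X|^2$, and $\omega|\psi|^2=2|Z|^2$. Since
$\hv+2c=b+d+3c$, formula \eqref{eq:Q} reads
\begin{equation}\label{eq:convex}
 Q=yQ_0+(1-y)Q_1+(b\delta+ad)|Z|^2,
\end{equation}
where, with $\sigma_0=3\tau/2$ and $\sigma_1=0$,
\[
 Q_i=|F|^2+\Rea\bigl(\bar F(\ell_iZ-\sigma_iX)\bigr)+2\nu|X|^2
 +2(\nu\delta_i+c)\Rea(X\bar Z)+\delta_i(d+3c)|Z|^2 .
\]

Completing squares in $Q_1$ gives
\begin{align*}
 Q_1={}&\Bigl|F+\frac{(\nu+3)c}{6\nu}Z\Bigr|^2
 +2\nu\Bigl|X+\frac{\nu d+7c}{6\nu}Z\Bigr|^2\\
 &+\Bigl[\nu(6-\nu)d^2+(4\nu+24)cd
 +\Bigl(23-\frac{(\nu+3)^2}{2\nu}\Bigr)c^2\Bigr]\frac{|Z|^2}{18\nu}.
\end{align*}
Every coefficient in the bracket is positive for $2/3<\nu<5$, so $Q_1\ge0$.

For $Q_0$, write $c=\rho d$ and $\tilde X=X+(2-\nu+3\rho)dZ/(2\nu)$. With
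$S=S(\rho)$ and $T=T(\rho)$ from \eqref{eq:Pi},
\begin{align*}
 Q_0&=|F|^2-\frac{3\tau}2\Rea(\bar F\tilde X)+2\nu|\tilde X|^2
 +\frac{Td}{12\nu}\Rea(\bar FZ)+\frac{Sd^2}{2\nu}|Z|^2\\
 &=2\nu\Bigl|\tilde X-\frac{3\tau}{8\nu}F\Bigr|^2
 +\frac N{32\nu}\Bigl|F+\frac{4Td}{3N}Z\Bigr|^2
 +\frac{\Pi_\nu(\rho)\,d^2}{18\nu N}|Z|^2 .
\end{align*}
Lemmas~\ref{lem:barrier} and~\ref{lem:Pi} now give $Q_0\ge0$, for arbitrary
values of $F,X,Z$. Taking $F=X=0$ shows that $\delta_0\ge0$. Hence
$\delta>0$, and \eqref{eq:convex} yields $Q\ge ad|Z|^2$.
\end{proof}

\section{Exclusion of all frequencies}\label{sec:exclusion}
Fix $(\Gamma,\nu)\in\mathcal R$. By Propositions~\ref{prop:identity}
and~\ref{prop:positive}, every solution with $\Rea\lambda\ge0$ obeys
\begin{equation}\label{eq:increase}
 H'\ge\Bigl(1-\frac\Gamma2\Bigr)d|u|^2+\frac d{2\omega}|h|^2\ge0 .
\end{equation}

\begin{lemma}[Sign of the flux]\label{lem:sign}
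Let $\Rea\lambda\ge0$. Then $H\ge0$ on $\R$ for every incoming solution, and
$H\le0$ on $\R$ for every outgoing solution.
\end{lemma}
\begin{proof}
Assume first that $\Rea\lambda>0$. An outgoing solution tends to zero at
$+\infty$ by (E2), while $\Omega$ has a positive limit there. So
$H(+\infty)=0$ by \eqref{eq:Hbound}, and $H\le0$ by \eqref{eq:increase}.

For an incoming solution we need a lower bound on $\Omega$. By
\eqref{eq:rules}, $(ac)'<ac/\nu$, so $ac\ge Ce^{x/\nu}$ for $x\le0$, with
$C>0$. The Jacobian of \eqref{eq:profile} at $(1,0)$ has eigenvalues $1$ and
$1/\nu$, so $a=O(e^{\eta x})$ as $x\to-\infty$ for every $\eta<\mu$. Since
$\Omega\ge\frac89(ac)^2/a$, the bounds \eqref{eq:decay} and \eqref{eq:Hbound}
give
\[
 H=O\bigl(e^{(2\mu+\eta-2/\nu)x}\bigr)\qquad\text{as }x\to-\infty .
\]
The hypothesis $\nu>2/3$ means that $3\mu>2/\nu$, so the exponent is positive
when $\eta$ is close to $\mu$. Thus $H(-\infty)=0$, and $H\ge0$ by
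\eqref{eq:increase}.

Now let $\Rea\lambda=0$. By (E1), an incoming or outgoing solution
$\sum_j\alpha_jW_j^\pm(\cdot,\lambda)$ is the pointwise limit of
$\sum_j\alpha_jW_j^\pm(\cdot,\lambda+s)$ as $s\downarrow0$. At each $x$ the
flux is a fixed continuous function of $W$, so both inequalities pass to the
limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Rea\lambda\ge0$, and let $W$ be both incoming and outgoing.
Lemma~\ref{lem:sign} gives $H\equiv0$. Since $\Gamma<2$ and $d>0$, inequality
\eqref{eq:increase} then gives $u\equiv h\equiv0$, and so $\eps\equiv0$. What
is left of \eqref{eq:H} is $0=-|v|^2/2$. Hence $W\equiv0$, and
$D_*(\lambda;\Gamma,\nu)\ne0$.
\end{proof}

\section{Sufficiently strong finite shocks}\label{sec:finite}
The passage to finite shocks is the compactness argument of \cite{HLZ,H}. It
uses two further results from \cite{HLZ}. By \cite[Proposition 3.8]{HLZ}, $D$
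is jointly continuous for $\Rea\lambda\ge0$, $\Gamma,\nu>0$, and
$v_*\le v_+<1$. By \cite[Proposition 4.1 and Lemma 2.3]{HLZ}, its zeros in
$\Rea\lambda\ge0$ for $v_+>v_*$ are bounded uniformly as $(\Gamma,\nu)$ ranges
over a compact subset of $(0,\infty)^2$ and $v_+$ stays away from one.

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
If the assertion fails, there are $(\Gamma_i,\nu_i)\in\mathcal K$, volumes
$v_{+,i}>v_*(\Gamma_i)$ with $v_{+,i}-v_*(\Gamma_i)\to0$, and zeros
$\lambda_i$ of $D(\,\cdot\,;\Gamma_i,\nu_i,v_{+,i})$ with
$\Rea\lambda_i\ge0$. The $\lambda_i$ are bounded, so a subsequence of
$(\lambda_i,\Gamma_i,\nu_i)$ converges to some $(\lambda,\Gamma,\nu)$ with
$\Rea\lambda\ge0$ and $(\Gamma,\nu)\in\mathcal K$. Continuity gives
$D_*(\lambda;\Gamma,\nu)=0$, contrary to Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Becker} R. Becker, \emph{Sto{\ss}welle und Detonation}, Z. Phys.
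\textbf{8} (1922), 321--362.
\bibitem{Gilbarg} D. Gilbarg, \emph{The existence and limit behavior of the
one-dimensional shock layer}, Amer. J. Math. \textbf{73} (1951), 256--274.
\bibitem{H} J. Humpherys, \emph{Spectral stability for strong ideal-gas shock
layers}, preprint (2026), arXiv:2610.22660.
\bibitem{HLaZ} J. Humpherys, O. Lafitte, and K. Zumbrun, \emph{Stability of
isentropic Navier--Stokes shocks in the high-Mach number limit}, Comm. Math.
Phys. \textbf{293} (2010), 1--36; arXiv:0705.4244.
\bibitem{HLZ} J. Humpherys, G. Lyng, and K. Zumbrun, \emph{Spectral stability
of ideal-gas shock layers}, Arch. Ration. Mech. Anal. \textbf{194} (2009),
1029--1079; arXiv:0712.1299.
\bibitem{HuZ} J. Humpherys and K. Zumbrun, \emph{Spectral stability of
small-amplitude shock profiles for dissipative symmetric
hyperbolic--parabolic systems}, Z. Angew. Math. Phys. \textbf{53} (2002),
20--34.
\bibitem{KM} S. Kawashima and A. Matsumura, \emph{Asymptotic stability of
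traveling wave solutions of systems for one-dimensional gas motion}, Comm.
Math. Phys. \textbf{101} (1985), 97--127.
\bibitem{Kreiss} H.-O. Kreiss, \emph{Initial boundary value problems for
hyperbolic systems}, Comm. Pure Appl. Math. \textbf{23} (1970), 277--298.
\bibitem{MZ} C. Mascia and K. Zumbrun, \emph{Stability of large-amplitude
viscous shock profiles of hyperbolic--parabolic systems}, Arch. Ration. Mech.
Anal. \textbf{172} (2004), 93--131.
\bibitem{MN} A. Matsumura and K. Nishihara, \emph{On the stability of
travelling wave solutions of a one-dimensional model system for compressible
viscous gas}, Japan J. Appl. Math. \textbf{2} (1985), 17--25.
\bibitem{MeZ} G. M\'etivier and K. Zumbrun, \emph{Symmetrizers and continuity
of stable subspaces for parabolic--hyperbolic boundary value problems},
Discrete Contin. Dyn. Syst. \textbf{11} (2004), 205--220;
arXiv:math/0301063.
\bibitem{ZH} K. Zumbrun and P. Howard, \emph{Pointwise semigroup methods and
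stability of viscous shock waves}, Indiana Univ. Math. J. \textbf{47} (1998),
741--871.
\end{thebibliography}

\end{document}
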